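\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dominant Superconducting Fluctuations at Arbitrarily Strong Repulsion in a Two-Band Electron-Phonon Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the correlation exponents of a Cu-O chain with repulsions $U_d$, $U_p$, $V$ and onsite electron-phonon coupling in the limit of a narrow upper band. Superconducting fluctuations can remain dominant when all three repulsions tend to infinity at fixed hopping and fixed phonon parameters. This happens at every upper-band filling $0<\rho<1$, and never without phonons. We also find spin-gapped regions with dominant singlet pairing, one of them at arbitrarily large $U_p$.
\end{abstract}

\maketitle

Can a phonon attraction $\gamma$ make pairing the leading fluctuation of a conductor whose Coulomb energies are much larger than $\gamma$? Following Ref.~\cite{zkl}, Matveenko, Bishop and Balatsky \cite{mbb} found such a superconducting (SC) region in the two-band Cu-O chain by one-loop scaling. At a given filling their region is limited to $U_d\lesssim\gamma(\Delta/t)^4$ and $V\lesssim\gamma(\Delta/t)^2$, where $t$ is the hopping and $2\Delta$ the level splitting. The oxygen repulsion $U_p$ can be at most of order $\gamma$. We show that none of these bounds applies when the upper band is narrow, and we calculate the charge exponent $K_\rho$ in that limit. With $\rho$ the filling of the upper band, the results are as follows.

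(A) For every $0<\rho<1$ there is an open region of parameters with dominant SC fluctuations. It extends to $U_d,U_p,V\to\infty$ with all other parameters fixed. Singlet and triplet pairing have the same exponent there. Without phonons $K_\rho<0.64$.

(B) For $U_p<\gamma$ there is a spin gap. For any $V>0$, singlet SC dominates when $|\rho-1|>\sqrt2-1$.

(C) For arbitrarily large $U_p/\gamma$ there is an open region with a spin gap in which singlet SC dominates for $\rho\le1/5$.

We expand in the hopping, treating the repulsions and the electron-phonon (e-p) coupling exactly, and solve the resulting models. Several ingredients are known. Numerical work on the chain without phonons found SC close to the phase separation driven by $V$ \cite{cuo}. Cr\'epel and Fu derived an attraction from virtual charge transfer by a hopping expansion on the honeycomb lattice \cite{cf}. Fehrenbacher found numerically that polaronic narrowing shifts the SC region of the $t$-$J$ chain to smaller $J$ \cite{feh}. Dimer liquids at weak hopping go back to Kivelson, Emery and Lin \cite{kel} and occur in the one-band Holstein-Hubbard model \cite{hky}. In that model, however, strong-coupling pairs unbind for $U>2\gamma$ \cite{bkt}. Other routes to pairing at large $U$ use acoustic \cite{lm}, extended \cite{ext} or buckling \cite{b1g} modes, or a phonon-induced exchange between orbitals \cite{kz}. We know of no earlier controlled derivation of dominant SC in which the phonons couple only to the onsite density and every repulsion exceeds $\gamma$ by an arbitrarily large factor.

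Let Cu site $j$ lie between O sites $j$ and $j+1$, with $2+\rho$ electrons per cell. The Hamiltonian is $H=H_0+H_{ee}+H_{ep}$, where
\begin{align}
H_0={}&-t\sum_{j,\sigma}\big[d^\dagger_{j\sigma}(p_{j\sigma}+p_{j+1,\sigma})+{\rm h.c.}\big]\nonumber\\
&+\Delta\sum_j(n^p_j-n^d_j),\\
H_{ee}={}&\sum_{j,\alpha}U_\alpha n^\alpha_{j\uparrow}n^\alpha_{j\downarrow}
+V\sum_j n^d_j(n^p_j+n^p_{j+1}),\\
H_{ep}={}&\sum_{j,\alpha}\Big(\frac{P_{\alpha j}^2}{2M_\alpha}
+\frac{\kappa_\alpha}{2}q_{\alpha j}^2+\lambda_\alpha q_{\alpha j}n^\alpha_j\Big),
\end{align}
with $\alpha=d,p$ and $t,V>0$. This is the model of Ref.~\cite{mbb} with the intramolecular coupling, which is the one responsible for the SC region found there. The intermolecular coupling is set to zero. We write
\begin{equation}
\gamma_\alpha=\frac{\lambda_\alpha^2}{\kappa_\alpha},\quad
\omega_\alpha=\sqrt{\frac{\kappa_\alpha}{M_\alpha}},\quad
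S_\alpha=\frac{\gamma_\alpha}{2\omega_\alpha}.
\end{equation}

We begin with $t=0$. Shifting each oscillator by $-\lambda n/\kappa$ \cite{lf} replaces the e-p coupling by $-\gamma n^2/2$ on each site. Define
\begin{gather}
u=U_p-\gamma_p,\qquad u_d=U_d-\gamma_d,\nonumber\\
\epsilon=2\Delta-U_d+(3\gamma_d-\gamma_p)/2 .
\end{gather}
Here $\epsilon$ is the cost, apart from $V$, of moving an electron from a full Cu site to an empty O site. We take $u_d\ge0$ throughout. Put $n_j=n^p_j$ and $h_j=2-n^d_j$. Since $\sum_j(n_j-h_j)$ is fixed, the electronic energy is a constant plus $\sum_je_j$, with
\begin{align}
e_j={}&\frac u2(\delta_{n_j,2}+\delta_{n_{j+1},2})+u_d\,\delta_{h_j,2}\nonumber\\
&+h_j\,[\epsilon+V(4-n_j-n_{j+1})].
\label{cell}
\end{align}

For result (A) we take $u>0$, $0<\rho<1$ and
\begin{equation}
\epsilon+V>0,\quad \epsilon+u>0,\quad 2\epsilon+u+u_d>0 .
\label{cond}
\end{equation}
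These conditions hold automatically if $\epsilon>0$. The last two make $e_j$ positive when $n_j=n_{j+1}=2$ and $h_j>0$. The first does so for all other cells with $h_j>0$. The ground states therefore have full Cu sites, $n_j\in\{0,1\}$, arbitrary spins and no phonons. A stretch of doubly occupied O sites costs at least $u/2$ at each end, and a Cu hole away from such sites costs at least $\epsilon+2V$. The charge gap of a long chain is thus at least $G=\min(u,\epsilon+2V)$.

Each hop changes $\sum_jh_j$ by one, so every second energy denominator is at least $G$. The others are at least $\min(G,\omega_p,\omega_d)$, and the phonon displacement attached to a hop is unitary. The parameter of the linked expansion is therefore
\begin{equation}
\zeta=\frac{t^2}{G\min(G,\omega_p,\omega_d)} .
\label{small}
\end{equation}
It vanishes as $t\to0$, and also at fixed $t$ when the repulsions grow.

Consider first the chain without phonons. In second order an electron leaves Cu site $j$ for an adjacent O site of occupation $n$, the other adjacent O site having occupation $n'$. There are $2-n$ spin choices, and by (\ref{cell}) the cost is
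\begin{equation}
E=\epsilon+un+V(3-n-n').
\label{cost}
\end{equation}
If the electron returns, the energy of the cell is shifted by $t^2F_{nn'}$. With $R(E)=1/E$,
\begin{align}
F_{00}&=-4R(\epsilon+3V),\nonumber\\
F_{10}&=-2R(\epsilon+2V)-R(\epsilon+u+2V),\nonumber\\
F_{11}&=-2R(\epsilon+u+V).
\label{F}
\end{align}
If instead $n=0$, $n'=1$ and the Cu site is refilled from the other side, an O electron has moved by one cell, with amplitude $t^*=t^2/(\epsilon+2V)$. Neither process depends on the spins or changes their order along the chain. After a sign change on alternate sites, the charges obey the spinless Hamiltonian
\begin{gather}
H_{\rm eff}=-t^*\sum_j(c^\dagger_jc_{j+1}+{\rm h.c.})+W\sum_jn_jn_{j+1},\nonumber\\
W=t^2(F_{00}+F_{11}-2F_{10}).
\label{xxz}
\end{gather}
Its only dimensionless parameter is $w=-W/2t^*$.

The spin degeneracy is lifted in fourth order. A linked process then involves one Cu site or two adjacent ones, and it can exchange only two consecutive O electrons. The sign follows from the argument of Lieb and Mattis \cite{lmat}. When the creation operators are ordered by spin and then by position, all hopping matrix elements are negative. An exchange process cannot pass halfway through a ground configuration of the charges, because each half would then preserve the order of the spins. All exchange processes therefore add, and the exchange is antiferromagnetic. Averaging over the ground state of (\ref{xxz}) gives a Heisenberg chain for the ordered spins, as in the large-$U$ Hubbard model \cite{os}. The spin sector is gapless.

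We use two standard results. The first concerns a spin-rotation invariant Luttinger liquid \cite{ll}. Let $e(\rho)$ be its energy per cell and $D$ the curvature of $e$ with respect to the flux per cell. Then
\begin{equation}
K_\rho=\frac\pi2\sqrt{D/e''(\rho)} .
\label{K}
\end{equation}
Without a spin gap, pair correlations decay as $r^{-1-1/K_\rho}$, the $2k_F$ density waves as $r^{-1-K_\rho}$ and the $4k_F$ wave as $r^{-4K_\rho}$. With a spin gap, singlet pairing decays as $r^{-1/K_\rho}$ and the charge-density wave as $r^{-K_\rho}$. In both cases the SC response is divergent and dominant exactly when $K_\rho>1$.

The second is the Bethe-ansatz solution of (\ref{xxz}) \cite{bethe}. The system separates into two phases for $w>1$. Its exponent $K=\pi\sqrt{D/e''}$ is symmetric under $\rho\to1-\rho$, and $K\le1$ for $w\le0$. For $w=\cos\eta$, $0<\eta<\pi$, and $\rho\le1/2$ it is given by $K=Z(B)^2$, where
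\begin{gather}
Z(x)=1+\int_{-B}^B{\cal K}(x-y)Z(y)\,dy,\label{Z}\\
{\cal K}(x)=\frac1\pi\,\frac{\sin2\eta}{\cosh2x-\cos2\eta},\nonumber\\
\rho=\frac1\pi\int_{-B}^B\frac{\sin\eta\;Z(x)\,dx}{\cosh2x+\cos\eta}.
\label{rho}
\end{gather}
The limit $B\to\infty$ gives $\rho=1/2$ and $K=\pi/2\eta$.

Comparison with (\ref{K}) shows that $K_\rho=K/2$ for the Cu-O chain. For $0<w<1$ the kernel is positive, with total weight $1-2\eta/\pi<1$. The iteration series of (\ref{Z}) then converges and has positive terms. Hence $\rho$ increases with $B$. So does $Z(B)$, as one sees by measuring all variables from the endpoint. It follows that
\begin{equation}
K_\rho\le\frac{\pi}{4\arccos w}\qquad(0<w<1),
\label{upper}
\end{equation}
with equality at $\rho=1/2$. Dominant SC thus requires $w>1/\sqrt2$.

Without phonons, Eq.~(\ref{F}) gives $w=w_0$, where
\begin{equation}
w_0=\frac{V(\epsilon+2V)}{(\epsilon+u+V)(\epsilon+u+2V)}-\frac{2V}{\epsilon+3V}.
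\label{w0}
\end{equation}
This tends to $1/3$ as $V\to\infty$, so a large $V$ makes neighbouring O electrons attract. But with $z=(\epsilon+u)/V>0$ and $u>0$ we have
\begin{equation}
w_0<\frac1{1+z}-\frac2{3+z}=\frac{1-z}{(1+z)(3+z)}<\frac13 .
\label{third}
\end{equation}
Therefore $K_\rho<\pi/[4\arccos(1/3)]<0.64$. The electronic attraction alone is never sufficient.

We now restore the phonons. Suppose that the occupation of a site changes by $s_a=\pm1$ at imaginary times $\tau_a$. The vacuum average of the accompanying displacements is
\begin{equation}
\exp\Big[-\frac S2\sum_{a,b}s_as_b\,e^{-\omega|\tau_a-\tau_b|}\Big].
\label{FC}
\end{equation}
It is positive, so the exchange remains antiferromagnetic. A second-order process of duration $\tau$ has weight $e^{-E\tau}$ times these factors, integrated over $\tau>0$. A site that is displaced and restored gives $\exp[-S(1-e^{-\omega\tau})]=\langle e^{-m\omega\tau}\rangle$, where $m$ is a Poisson variable of mean $S$. In a return process this applies to both sites. In a transfer it applies to the Cu site only, while each of the two O sites gives $e^{-S_p/2}$. Equations (\ref{F}) and (\ref{xxz}) therefore hold with
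\begin{align}
R(E)&=\Big\langle\frac1{E+m_p\omega_p+m_d\omega_d}\Big\rangle,\nonumber\\
t^*&=t^2e^{-S_p}\Big\langle\frac1{\epsilon+2V+m_d\omega_d}\Big\rangle .
\label{R}
\end{align}
Jensen's inequality places both averages between $1/(E+\Gamma)$ and $1/E$, where $\Gamma=(\gamma_p+\gamma_d)/2$ and $E$ is the electronic part of the denominator. Hence, uniformly in the ionic masses,
\begin{equation}
w=e^{S_p}\,[\,w_0+O(\Gamma/V)\,].
\label{w}
\end{equation}
The O phonons reduce the hopping exponentially and leave the attraction almost unchanged. Their effect is set by $\gamma_p/\omega_p$, which need not decrease as the repulsions grow.

There is also an exact bound. Applying (\ref{third}) with $\epsilon$ replaced by $\epsilon+m_p\omega_p+m_d\omega_d$ and averaging gives $-W<\frac23t^2R(\epsilon+2V)\le\frac23e^{S_p}t^*$. Thus $w<e^{S_p}/3$, and by (\ref{upper}) dominant SC requires
\begin{equation}
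S_p>\ln(3/\sqrt2)\approx0.75 .
\label{thr}
\end{equation}
The threshold is sharp, since it is approached at $\rho=1/2$ for $V\to\infty$. It cannot be met by Cu phonons alone, or by an instantaneous attraction ($\omega_p\to\infty$).

We next show that the SC region exists at every filling. Precisely,
\begin{equation}
K_\rho>1\quad\text{if}\quad 1-\tfrac13\min(\rho,1-\rho)\le w<1 .
\label{window}
\end{equation}
By symmetry take $\rho\le1/2$. The hypothesis implies $w\ge5/6$, so $\tan\eta<1$ and we can define $B_0$ by $\tanh B_0=\tan\eta$. The function
\begin{equation}
I(x)=\int_0^x{\cal K}(y)\,dy=\frac1\pi\arctan(\cot\eta\,\tanh x)
\end{equation}
is concave for $x>0$. It satisfies $I(B_0)=1/4$ and $I(2B_0)=\pi^{-1}\arctan(2w^2)>3/10$, because $25/18>\tan(3\pi/10)$. For $B=B_0$ the weight of the kernel in (\ref{Z}) is $I(B_0+x)+I(B_0-x)$. By concavity this lies between $I(2B_0)$ and $2I(B_0)$. Summing the iteration series gives $10/7<Z(x)\le2$. Equation (\ref{rho}) then yields
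\begin{equation}
\rho(B_0)\le\frac4\pi\arctan\Big(\tan\frac\eta2\tan\eta\Big)
\le\frac4\pi\,\frac{1-w}{w},
\end{equation}
which is less than $3(1-w)\le\rho$. The actual filling thus has $B>B_0$, and $K_\rho>\frac12(10/7)^2>1$. This proves (\ref{window}).

Now fix any $\gamma_p>0$ and any $U_p>\gamma_p$. Choose $V$ so large that the bracket in (\ref{w}) is bounded below by a positive constant. Varying $M_p$ at fixed $\kappa_p$ and $\lambda_p$ changes no static interaction, but takes $S_p$ over all positive values. Then $w$ passes continuously from below $1/3$ to infinity, and it crosses the window (\ref{window}).

For an explicit case take identical oscillators on the two sites, $\Delta>0$, and
\begin{equation}
U_d=U_p=U,\qquad V=3U,\qquad U\to\infty,
\label{limit}
\end{equation}
with $t$, $\Delta$, $\gamma$ and $\omega$ fixed. Then $\epsilon+u=2\Delta$ and $2\epsilon+u+u_d=4\Delta$, so (\ref{cond}) holds, and $\zeta\simeq t^2/U\omega\to0$. Long stretches of doubly occupied O sites cost at least $2\Delta$ per cell. They cannot compete, since every hop starts or ends with a cell energy of order $U$ and so gains only $O(t^2/U)$. Equation (\ref{w0}) gives $w_0\to5/6-3/4=1/12$. At $\rho=1/2$ we obtain
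\begin{equation}
K_\rho\to\frac{\pi}{4\arccos(e^S/12)} ,
\end{equation}
and SC dominates for $6\sqrt2<e^S<12$. At other fillings (\ref{window}) applies with $w=e^S/12$. This establishes (A).

We turn to the spin-gapped phases. Both will reduce to singlet pairs that behave as hard rods of length $\ell$ cells. Let the rods have density $\nu$, hopping $t_r$ and contact energy $W_r$. Deleting $\ell-1$ cells per rod \cite{rods} gives (\ref{xxz}) with $w_r=-W_r/2t_r$, on a chain shortened by the factor $s=1-(\ell-1)\nu$. If $e_X$ and $D_X$ refer to the short chain, then $e(\nu)=s\,e_X(\nu/s)$, so $e''(\nu)=e_X''/s^3$. The stiffness is $sD_X$. A rod has charge two, which multiplies $D$ by four and divides $e''$ by four in (\ref{K}). Hence
\begin{equation}
K_\rho=2s^2K(\nu/s,w_r).
\label{rod}
\end{equation}

We also need the fourth-order diagonal terms that involve three O sites. From now on we take $|u|,\gamma_p,\gamma_d\ll\epsilon$. These terms come from return processes on two adjacent Cu sites. If the two overlap in time, all three denominators are charge-transfer energies, as they are in the normalization terms. If they do not overlap, the middle state contains only phonons on the shared O site and has energy at least $\omega_p$. Each process creates this state with squared norm at most $t^4S_p\omega_p^2/E^4$, which bounds the variance of $t^2/(E+m_p\omega_p)$. That contribution is $O(t^4\gamma_p/E^4)$. All three-site diagonal terms are therefore
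\begin{equation}
O\big(t^4/[\epsilon(\epsilon+V)^2]\big).
\label{three}
\end{equation}

First let $u<0$, which includes the case $U_p=0$ studied in Ref.~\cite{mbb}. Subtract $(u/2)\sum_j(n_j-h_j)$ from the energy. In (\ref{cell}) the O term becomes $|u|/2$ per singly occupied site, and $\epsilon$ becomes $\epsilon-|u|/2>0$. The ground states have full Cu sites and $n_j\in\{0,2\}$, with a spin gap $|u|$. From (\ref{cost}), $F_{20}=-2R(\epsilon+V)$ and $F_{22}=0$. Adjacent pairs thus repel with energy
\begin{equation}
4t^2[R(\epsilon+V)-R(\epsilon+3V)]>0 .
\end{equation}
Pairs move only in fourth order, so for $t\to0$ this repulsion acts as a constraint. The pairs (for $\rho<1$) or the empty O sites (for $\rho>1$) are rods with $\ell=2$ and $\nu=(1-|\rho-1|)/2$.

All pair-hopping processes have the same sign, by the argument used for the exchange. Keep only the two that move the electrons one after the other, and bound (\ref{FC}) from below. This gives
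\begin{equation}
t_r\ge\frac{2t^4e^{-4S_p-4S_d}}{|u|(\epsilon+V)^2}.
\end{equation}
The contact energy is of the order (\ref{three}), so $w_r=O(|u|/\epsilon)$ at fixed $S_p$ and $S_d$. Since $K=1$ at $w_r=0$, Eq.~(\ref{rod}) becomes
\begin{equation}
K_\rho=\tfrac12(1+|\rho-1|)^2+O(|u|/\epsilon).
\end{equation}
This is result (B). It is independent of $V>0$ and, at fixed $\epsilon$, of $U_d$.

For result (C) let $\gamma_p\ll u\ll\epsilon$, with $V$ of order $\epsilon$. Through fourth order two adjacent O electrons interact by $W-J\Pi$, where $\Pi$ projects on their singlet and $W$ now includes its fourth-order correction. The main exchange path passes through a doubly occupied O site, so
\begin{equation}
J\simeq\frac{4t^4}{u(\epsilon+V)^2}.
\end{equation}
We let $t\to0$ and increase $M_p$ so that $\theta=t^*/J$ stays fixed and small. This requires $e^{-S_p}\propto t^2$, so $\omega_p$ decreases only logarithmically.

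All other terms are then negligible on the scale $\theta^2J$. Sixth-order terms are $O(t^6\ln^2t)$. In a fourth-order term that moves charge, two O sites change occupation by one. Each gives a factor (\ref{FC}) of at most $e^{-S_p/2}$, because the double sum equals $1$ for one hop and $1+2(1\pm a)(1-a')$, with $0\le a,a'\le1$, for three hops. These terms are also $O(t^6)$ up to logarithms. Finally, the terms (\ref{three}) are $O(Ju/\epsilon)$, and we choose $u/\epsilon\ll\theta^2$.

For $u\ll\epsilon$, Eq.~(\ref{w0}) shows that the second-order part of $W$ changes sign at $V\simeq\epsilon$. There is consequently an interval of $V$ in which
\begin{equation}
J/2<W<3J/5 .
\label{dimer}
\end{equation}
At $t^*=0$ consider a cluster of $k$ adjacent electrons. On three spins, $\Pi_{12}+\Pi_{23}$ has eigenvalues $3/2$, $1/2$ and $0$. Grouping the bonds in twos, we find that the cluster energy $E_k$ obeys
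\begin{equation}
E_k-\frac k2(W-J)\ge\frac{k-2}4(2W-J)+
\begin{cases}0,&k\text{ even},\\ J/4,&k\text{ odd}.\end{cases}
\end{equation}
Under (\ref{dimer}) the right side is positive for every $k\ne2$, and a singlet with $k=2$ attains zero. For $\rho<2/3$ the ground states therefore consist of singlet dimers separated by at least one empty O site. They are rods with $\ell=3$ and $s=1-\rho$, and the spin gap is $b=J-W$.

Now include $t^*$ to second order. A dimer advances through one broken state, so $t_r=t^{*2}/b$. A virtual outward hop of either electron contributes $-t^{*2}/b$ to the energy. If another dimer lies one empty site away, this hop instead produces a single electron and a cluster of three. In that state $\langle\Pi_{12}+\Pi_{23}\rangle=5/4$, and the spin-$3/2$ component is absent. The eigenvalues $3/2$ and $1/2$ thus have weights $3/4$ and $1/4$, with excitation energies $J/2$ and $3J/2$. The hop then contributes $-5t^{*2}/3J$. Each contact modifies two hops, so
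\begin{equation}
W_r=2t^{*2}\Big(\frac1b-\frac5{3J}\Big),\qquad w_r=\frac{5b}{3J}-1 .
\end{equation}

By (\ref{dimer}), $-1/3<w_r<-1/6$. The kernel in (\ref{Z}) is now negative, with absolute weight $(2/\pi)\arcsin|w_r|<1/2$. The iteration series gives $Z>0$, and the equation then gives $Z\le1$. At the endpoint at most half the weight contributes, so $Z(B)\ge1-\pi^{-1}\arcsin(1/3)>0.89$. From (\ref{rod}),
\begin{equation}
K_\rho=2(1-\rho)^2Z(B)^2>1.58\,(1-\rho)^2 ,
\end{equation}
which exceeds one for $\rho\le1/5$. This is result (C).

The exponents above are asymptotically exact in the stated limits. To pass from the effective Hamiltonians to long-distance correlations we have relied on Luttinger-liquid theory, and we do not claim a mathematically rigorous construction of those correlations. Within that theory the omitted terms shift $K_\rho$ only slightly. The compressibility is finite, umklapp scattering is irrelevant for $K_\rho>1$, and the spin sector is either gapped or in the stable Heisenberg phase. The strict inequalities therefore hold in open regions of the bare parameters.

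These regions have restrictions of their own. The effective band must be narrower than the phonon frequencies, whereas Ref.~\cite{mbb} assumes the opposite. In (A), logarithmic factors favour triplet over singlet pairing \cite{ll}. In (C), the interval of $V$ has a relative width of order $t^2/\epsilon u$. Finally, by (\ref{w0}), $w_0>0$ is equivalent to
\begin{equation}
2V^2-5uV+u^2>(\epsilon+u)(V+3u+\epsilon).
\end{equation}
Together with (\ref{cond}) this requires $V>(5+\sqrt{17})u/4\approx2.3u$. Thus $U_d$ may be the largest repulsion, but $V$ must exceed the net O repulsion, as it does in the studies with $U_p=0$ \cite{mbb,cuo}.

In conclusion, the SC region of the two-band e-p chain is unbounded in $U_d$, $U_p$ and $V$, and the phonon attraction need not compensate any of them. Virtual charge transfer supplies up to one third of the attraction at which the O electrons would separate into two phases. The O phonons multiply this fraction by $e^{S_p}$. Both effects are needed in (A), and the O mass alone drives the chain from dominant density waves through dominant SC to phase separation. The one-band Holstein-Hubbard chain has no charge-transfer attraction for the phonons to amplify.

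The factor $e^{-S_p}$ in (\ref{R}) is local, so the same amplification will occur in the three-band model of a CuO$_2$ plane. The effective model there is not solvable by the present method, and the competition between pairing and phase separation remains open.

\end{document}
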